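\documentclass[11pt,letterpaper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1:}}{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\bidsmi}{\mathbf{b}_{-i}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\SW}{\mathit{SW}}

\title{An Elementary Social Welfare Bound for GSP at Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucier and Paes Leme proved that the Bayesian Price of Anarchy of the Generalized Second Price auction is at most $2(1-1/e)^{-1}\approx 3.164$. We give an elementary proof of the stronger bound $3$. The proof considers one deterministic deviation, bidding half of one's value, and consists of two linear inequalities. It uses no randomized bids and no calculus.

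The same two inequalities cover correlated values, coarse correlated equilibria, regret-minimizing bidders and byzantine agents.

As a separate result, we show that averaging the argument over a range of bids lowers the bound to $2.303$. The best Bayesian bound we know of in earlier work is $2.927$.
\end{abstract}

\section{Introduction}

Search engines sell the advertising slots on a results page through the Generalized Second Price auction (GSP). Advertisers are ranked by bid, and each pays per click the bid ranked just below his own. Since the auction is not truthful, a valuable advertiser may end up in a poor slot at equilibrium. Lucier and Paes Leme \cite{LPL10} showed that the resulting loss is limited: if nobody bids above his value, then the optimal social welfare is at most $2(1-1/e)^{-1}\approx 3.164$ times the welfare at any Bayes-Nash equilibrium (BNE).

Their proof integrates a tail bound obtained from a continuum of deviations. The simplest later proof that we know \cite{CKKKLPT15} replaces this by one random deviation with a specially chosen density, and integrates against that density. There is also a well-known elementary argument, in which each advertiser only considers bidding half of his value \cite{LPL11}, but it gives the weaker constant $4$. It is natural to ask: \emph{is the half-value bid already enough to prove the theorem?}

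We show that it is. The constant $4$ arises as $2+2$, and the two terms are never both needed for the same advertiser. An advertiser who would miss his optimal slot by bidding half of his value is blocked by a bid of at least that size. The optimal welfare is therefore at most a sum, over advertisers, of two quantities:
\begin{center}
(value he would receive by bidding half) $\;+\;$ $2\,\cdot$ (his clicks times his bid).
\end{center}
Compare these, in expectation, with the value he receives at equilibrium. If he bids more than half, then bidding half gains him no clicks, and the factors are $1$ and $2$. If he bids at most half, then bidding half at most doubles his clicks, as it would otherwise be a profitable deviation, and the factors are $2$ and $1$. Either way the total is $3$.

\paragraph{Results}
Our main result (Theorem~\ref{thm.main}) is that the Bayesian Price of Anarchy of GSP is at most $3$. Its assumptions are no stronger than those of \cite{LPL10}, so it implies the main theorem of that paper. The proof is a pointwise version of the argument above, and it relies on no outside result.

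Because the proof treats one value profile and one bid profile at a time, it does not need values to be independent. For the same reason it gives the constant $3$ for each extension considered in \cite{LPL10}: coarse correlated equilibria, the Price of Total Anarchy, byzantine agents and separable click-through rates.

The last section is not needed for any of this. There we allow ourselves an integral, and the same idea yields a bound below $2.303$ in all of these settings (Theorem~\ref{thm.refined}).

\paragraph{Related work}
The model comes from Edelman, Ostrovsky and Schwarz \cite{EOS07} and Varian \cite{Varian07}. Paes Leme and Tardos \cite{PLT10} proved a Bayesian bound of $8$, which Lucier and Paes Leme \cite{LPL10} reduced to $3.164$. Caragiannis et al.\ reached $3.037$ \cite{CKKK11} and then $2.927$ \cite{CKKKLPT15} by considerably longer arguments. The latter paper allows correlated values, and also proves a bound of $2.310$ for coarse correlated equilibria under full information.

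The closest work to ours is the bound of $4$ for correlated values due to Lucier and Paes Leme \cite{LPL11}. The half-value deviation is theirs, and our Lemma~\ref{lem.alloc} is essentially the allocation step of their argument. What we add is Lemma~\ref{lem.bidder}, which bounds an advertiser's utility and his bid together.

The proof against which ours should be compared is the semi-smoothness proof of $3.164$ in \cite{CKKKLPT15}, which builds on Roughgarden's smoothness framework \cite{Roughgarden09}; see also \cite{ST13,RST17}. There, an advertiser with value $v$ draws a bid $y$ from the density $1/(v-y)$ on $[0,(1-1/e)v]$. One integrates to bound his utility, sums over advertisers, and bounds total utility and total click-weighted bids separately by the welfare. With this separate accounting, a deterministic bid $sv$ gives only $1/(s(1-s))\ge 4$, which is why the random bid is needed. Our proof dispenses with the random bid, the choice of density and the integral, at the cost of one case distinction.

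Two ideas from the study of first-price auctions are related. Hartline, Hoy and Taggart \cite{HHT14} divide a welfare proof into a property of the auction and a property of individual best responses, much as our two lemmas do. Hoy, Taggart and Wang \cite{HTW18} improve on smoothness by not bounding a winner's value by his payment alone; their argument is different and relies on independence.

Finally, Kroll, Sch\"afer and Tsikiridis \cite{KST26} recently showed that $2.310$ is tight for coarse correlated equilibria of GSP when overbidding is ruled out only in expectation. This does not conflict with Theorem~\ref{thm.refined}. As in \cite{LPL10,CKKKLPT15}, we require every realized bid to be at most the bidder's value.

\section{Preliminaries}

There are $n$ advertisers and $n$ slots.\footnote{Unequal numbers are handled by padding with slots that receive no clicks or advertisers of value zero.} Slot $k$ receives $\alpha_k$ clicks, with $\alpha_1\ge\dots\ge\alpha_n\ge 0$. Advertiser $i$ has a value $v_i\ge0$ per click and submits a bid $b_i\ge 0$. GSP sorts the bids in decreasing order, with any tie-breaking rule, and gives slot $k$ to the $k$th advertiser in this order, whom we call $\pi(k)$. If $i=\pi(k)$, then his clicks, price per click and utility are
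\[
x_i=\alpha_k,\qquad p_i=b_{\pi(k+1)},\qquad u_i=x_i(v_i-p_i),
\]
where the last slot has price $0$. In particular, $0\le p_i\le b_i$. We write $u_i(\bids)$ when the bid profile needs to be named.

The \emph{social welfare} is $\SW=\sum_i x_iv_i$. We let $\nu(i)$ be the slot of advertiser $i$ in a welfare-maximizing assignment for $\vals$, so that the optimal welfare is $\OPT=\sum_i\alpha_{\nu(i)}v_i$. As in \cite{LPL10}, advertisers do not overbid: $b_i\le v_i$ always.

\subsection{Bayesian setting}

The value profile $\vals$ is drawn from a commonly known distribution with $\E[\OPT]<\infty$. This need not be a product distribution. A strategy maps an advertiser's value to a possibly random bid. A strategy profile is a \emph{Bayes-Nash equilibrium} if no advertiser, given his value, can raise his expected utility by bidding differently. Averaging over his value, we see that every BNE satisfies
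\begin{equation}\label{eq.equil}
\E[u_i(sv_i,\bidsmi)]\le\E[u_i(\bids)]\qquad\text{for all $i$ and all $s\in[0,1]$.}
\end{equation}
The \emph{Bayesian Price of Anarchy} is the supremum of $\E[\OPT]/\E[\SW]$ over all instances and all BNE. Pure and mixed Nash equilibria under full information are the case in which $\vals$ is deterministic.

\subsection{Repeated Auctions}

Suppose the values are fixed and the auction is run $T$ times, with bid profiles $\bids^1,\dots,\bids^T$. Advertiser $i$ has \emph{regret} at most $R$ if $\sum_t u_i(y,\bidsmi^t)\le\sum_t u_i(\bids^t)+R$ for every fixed bid $y\le v_i$. The \emph{Price of Total Anarchy} \cite{BHLR08} is the worst limiting ratio of $\OPT$ to the time-averaged welfare when every advertiser has regret $o(T)$.

\section{Bayesian Price of Anarchy}\label{sec.main}

\begin{theorem}\label{thm.main}
Every BNE of GSP satisfies $\E[\OPT]\le 3\,\E[\SW]$. In particular, the Bayesian Price of Anarchy is less than $2(1-1/e)^{-1}$.
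\end{theorem}

Fix any values $\vals$ and any bids $\bids$ without overbidding. Let $x_i'$ and $u_i'$ be the clicks and utility of advertiser $i$ when he alone changes his bid to $v_i/2$. The first lemma divides the optimal welfare into one charge per advertiser, and the second bounds each charge.

\begin{lemma}\label{lem.alloc}
$\OPT\le\sum_i\,(x_i'v_i+2x_ib_i)$.
\end{lemma}

\begin{lemma}\label{lem.bidder}
For every advertiser $i$, \ $x_i'v_i+2x_ib_i\le 3x_iv_i+2(u_i'-u_i)$.
\end{lemma}

Together the lemmas give
\begin{equation}\label{eq.main}
\OPT\le 3\,\SW+2\sum_i(u_i'-u_i).
\end{equation}
At a BNE we have $\E[u_i'-u_i]\le0$ by \eqref{eq.equil}, so Theorem~\ref{thm.main} follows by taking expectations.

\begin{proofof}{Lemma \ref{lem.alloc}}
Let $k=\nu(i)$. If $v_i/2>b_{\pi(k)}$, then fewer than $k$ opponents bid $v_i/2$ or more, so $x_i'\ge\alpha_k$. Otherwise $v_i\le 2b_{\pi(k)}$. In both cases
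\begin{equation}\label{eq.slot}
\alpha_kv_i\le x_i'v_i+2\alpha_kb_{\pi(k)}.
\end{equation}
Sum over $i$. Each slot $k$ occurs once, and $\sum_k\alpha_kb_{\pi(k)}=\sum_ix_ib_i$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem.bidder}}
If $b_i-p_i>v_i/2$, then $p_i<v_i/2<b_i$, because $p_i\ge0$ and $b_i\le v_i$. Bidding $v_i/2$ then changes neither the slot of $i$ nor his price. So $x_i'=x_i$ and $u_i'=u_i$, and the claim follows from $b_i\le v_i$.

If $b_i-p_i\le v_i/2$, add the inequalities
\[
2x_ib_i+2u_i=2x_i(v_i+b_i-p_i)\le 3x_iv_i
\qquad\text{and}\qquad
x_i'v_i\le 2u_i'.
\]
The second holds because a bid of $v_i/2$ pays at most $v_i/2$ per click.
\end{proofof}

\subsection{Correlated bids and Price of Total Anarchy}\label{sec.pota}

The proof used the equilibrium only through \eqref{eq.equil} with $s=1/2$. It therefore applies to every joint distribution of values and bids, without overbidding, that satisfies this condition. Coarse correlated equilibria are such distributions, both under full information and in the Bayesian setting.

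For repeated auctions, suppose that every advertiser has regret at most $R$, and let $\SW^t$ be the welfare in round $t$. Averaging \eqref{eq.main} over the rounds gives
\[
\OPT\le \frac3T\sum_{t=1}^T\SW^t+\frac{2nR}{T}.
\]
Hence the Price of Total Anarchy is at most $3$.

\subsection{Byzantine Agents}\label{sec.byz}

Now suppose that only the advertisers in a set $N$ are rational, while the others bid arbitrarily but do not overbid. Let $\OPT_N$ be the largest total value that an assignment can give to the members of $N$, and let $\nu$ be an assignment attaining it. Inequality \eqref{eq.slot} holds for every advertiser and every slot. Summing it over $i\in N$ with $k=\nu(i)$ uses each slot at most once, so
\[
\OPT_N\le\sum_{i\in N}(x_i'v_i+2x_ib_i)+\sum_{i\notin N}2x_ib_i
\le 3\,\SW+2\sum_{i\in N}(u_i'-u_i).
\]
The last step uses Lemma~\ref{lem.bidder} for $i\in N$ and $b_i\le v_i$ for $i\notin N$. Thus $\E[\OPT_N]\le3\,\E[\SW]$ whenever the members of $N$ satisfy \eqref{eq.equil}. If they instead have vanishing regret, we average over rounds as before.

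\subsection{Separable click-through rates}\label{sec.sep}

In the separable model, advertiser $i$ has a quality factor $\gamma_i>0$ and receives $\alpha_k\gamma_i$ clicks in slot $k$. GSP ranks advertisers by $\gamma_ib_i$, and the utility of $i$ in slot $k$ is $\alpha_k(\gamma_iv_i-\gamma_{\pi(k+1)}b_{\pi(k+1)})$. This is the auction studied above, with values $\gamma_iv_i$ and bids $\gamma_ib_i$. The rescaling preserves both the no-overbidding condition and the act of bidding a given fraction of one's value. So \eqref{eq.main} and its consequences continue to hold, even if the quality factors are random and unknown to the advertisers.

\section{Towards a Tight Bayesian PoA}

We now replace the bid $v_i/2$ by a range of bids. The function $2(1-z)e^z$ decreases strictly from $2$ to $0$ on $[0,1]$, so there is a unique $\theta\in(0,1)$ with
\[
2(1-\theta)e^\theta=1.
\]
Since $0.464\cdot e^{0.768}>0.464\cdot 2.1554>1$, we have $\theta>0.768$.

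\begin{theorem}\label{thm.refined}
The Bayesian Price of Anarchy of GSP is at most $1+1/\theta<2.303$. The same bound holds in the settings of Sections~\ref{sec.pota}--\ref{sec.sep}.
\end{theorem}

Again fix $\vals$ and $\bids$ without overbidding. Let $x_i^s$ and $u_i^s$ be the clicks and utility of advertiser $i$ when he alone changes his bid to $sv_i$. Put
\[
C_i=v_i\int_0^\theta x_i^s\,ds+x_ib_i,
\qquad
D_i=\int_0^\theta\frac{u_i^s-u_i}{1-s}\,ds .
\]
The weight $1/(1-s)$ is that of the random deviation in \cite{CKKKLPT15}. The two lemmas of Section~\ref{sec.main} have the following counterparts.

\begin{lemma}\label{lem.alloc2}
$\theta\cdot\OPT\le\sum_iC_i$.
\end{lemma}

\begin{lemma}\label{lem.bidder2}
For every advertiser $i$, \ $C_i\le(1+\theta)x_iv_i+D_i$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem.alloc2}}
Let $k=\nu(i)$. As before, $x_i^s\ge\alpha_k$ whenever $sv_i>b_{\pi(k)}$. Hence
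\begin{equation}\label{eq.slot2}
v_i\int_0^\theta x_i^s\,ds\ge\alpha_k\,(\theta v_i-b_{\pi(k)}).
\end{equation}
Sum over $i$ and use $\sum_k\alpha_kb_{\pi(k)}=\sum_ix_ib_i$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem.bidder2}}
If $v_i=0$, then both sides vanish. Otherwise let $r=b_i/v_i\in[0,1]$, and for $s\in[0,\theta]$ let
\[
g(s)=x_i^sv_i-\frac{u_i^s-u_i}{1-s},
\qquad\text{so that}\qquad
C_i-D_i=\int_0^\theta g(s)\,ds+r\,x_iv_i .
\]
A bid of $sv_i$ pays at most $sv_i$ per click, so $u_i^s\ge(1-s)x_i^sv_i$. Therefore
\begin{equation}\label{eq.g}
g(s)\le\frac{x_i(v_i-p_i)}{1-s}\le\frac{x_iv_i}{1-s}.
\end{equation}
For $s<r$ we have the better bound $g(s)\le x_iv_i$. If $sv_i\le p_i$, this follows from the first inequality in \eqref{eq.g}. If $p_i<sv_i<b_i$, then the deviation changes neither slot nor price, and $g(s)=x_iv_i$.

If $r\ge\theta$, we conclude that $C_i-D_i\le(\theta+r)x_iv_i\le(1+\theta)x_iv_i$. If $r<\theta$, we use the better bound on $[0,r)$ and \eqref{eq.g} on $[r,\theta]$ to get
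\[
C_i-D_i\le\Big(2r+\ln\frac{1-r}{1-\theta}\Big)x_iv_i
=\big(2r+\ln(2-2r)+\theta\big)\,x_iv_i\le(1+\theta)x_iv_i .
\]
The equality is the definition of $\theta$, and the last step is $\ln z\le z-1$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm.refined}}
The lemmas give $\theta\cdot\OPT\le(1+\theta)\SW+\sum_iD_i$. The integrand of $D_i$ is at most $\OPT/(1-\theta)$ in absolute value, so Fubini's theorem applies, and \eqref{eq.equil} gives $\E[D_i]\le0$. This proves the bound for BNE and for coarse correlated equilibria.

If advertiser $i$ has regret at most $R$, then the time average of $D_i$ is at most $(R/T)\ln\frac1{1-\theta}$, which gives the bound on the Price of Total Anarchy. With byzantine agents, we sum \eqref{eq.slot2} over $N$ only, and each $i\notin N$ contributes $x_ib_i\le(1+\theta)x_iv_i$. Quality factors are removed by the rescaling of Section~\ref{sec.sep}.
\end{proofof}

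We do not claim that this constant is tight. The best lower bound we know without overbidding is $1.259$, which comes from a pure equilibrium with three slots \cite{LPL10,CKKKLPT15}.

\end{document}
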